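\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\qed}{\hfill\rule{2mm}{3mm}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\medskip}
\newcommand{\cfl}{{\sc Cfl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\eps}{\varepsilon}

\title{Extended Formulation Lower Bounds for Capacitated Facility Location via the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds on the size of linear programs tend to have long proofs once auxiliary variables are allowed. For metric capacitated facility location (\cfl) with $N$ facilities, Kolliopoulos and Moysoglou showed that, for some constant $c>0$, every $cN$-approximate extended formulation with a mixed linear section has size $2^{\Omega(N)}$. Their proof moves the formulation to a space of products of variables and bounds the chromatic number of a hypergraph there.

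We give a short proof that stays in the space of the given formulation. Each inequality selects one set of facilities. If there are few inequalities, some set is not selected, and this set yields an explicit feasible point of very small cost. On the same instances, the size bound now holds up to approximation factor $2^{\Omega(N^2)}$. We also recover in a few lines the statement of their theorem about the hypergraph. As a by-product, we show that requiring a mixed linear section can increase the size of an extended formulation exponentially.
\end{abstract}

\section{Introduction}

A polytope with many facets may be the projection of a polyhedron with few. Such a polyhedron is called an {\em extended formulation (EF)}, and a lower bound on its size limits what a single linear program can do for the underlying problem. Yannakakis \cite{Yannakakis} expressed the minimum size of an EF as a nonnegative rank. Exponential bounds were later obtained by Fiorini et al.\ \cite{FMPTW} for the TSP polytope and by Rothvo{\ss} \cite{Rothvoss} for the matching polytope. Braun et al.\ \cite{BFPS} carried the theory over to approximate formulations, and Chan et al.\ \cite{CLRS} related such formulations for constraint satisfaction to the Sherali-Adams (SA) hierarchy.

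In {\em metric capacitated facility location} (\cfl) one opens facilities and distributes the demand of the clients among them, subject to capacities, at minimum total opening and connection cost. Local search gives a constant-factor approximation \cite{BGG}. An, Singh and Svensson \cite{ASS} found a relaxation with constant integrality gap, but it has exponential size. For the case of a single demand, Bazzi et al.\ \cite{BFHS} achieved a constant gap with quasi-polynomial size.

On the negative side, Kolliopoulos and Moysoglou proved gaps for lift-and-project relaxations of the natural LP \cite{KMgaps}, and an exponential size bound for formulations without auxiliary variables \cite{KMnatural}. The latter counts fractional points that no single valid inequality can cut off together, an idea found independently by Kaibel and Weltge \cite{KW}.

In \cite{KM} they treated EFs with a {\em mixed linear section}. These are the EFs in which, once the open facilities are fixed, the auxiliary variables can be taken to be affine functions of the assignment. The class includes all SA liftings. The main theorem of that paper \cite[Theorem~5.1]{KM} concerns instances with $N=3n$ facilities and makes two assertions.
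\begin{itemize}
\item[(A)] For some constant $c>0$, every $cN$-approximate EF with a mixed linear section has size $2^{\Omega(N)}$.
\item[(B)] A certain set of vectors, the {\em core}, consists of $\Omega(n)$-gap inducing vectors, and its conflict hypergraph has chromatic number $2^{\Omega(n)}$.
\end{itemize}
There, (A) is deduced from (B) by translating the EF into a space of products of variables and applying a coloring criterion. The proof of (B) shifts measure between two core vectors and then matches the results, coordinate by coordinate, with the moments of two new distributions. We know of no other proof of the theorem.

\subsection{Our contribution}

We prove (A) directly, by one application of the pigeonhole principle (Theorem~\ref{thm:main}). For each of $\binom{2n}{n}$ sets of facilities there is a slightly infeasible solution that costs nothing under an objective function associated with that set. Every inequality of the EF selects the set whose solution gives it the least slack. The solution of an unselected set is then made feasible by mixing in a tiny amount of one true solution per inequality. The argument needs no change of variables, no hypergraph and no probability distribution.

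The resulting bound is also stronger. On the instances of \cite{KM} it holds for approximation factors up to $2^{n^2-2n}$, in place of $\Theta(n)$ (Theorem~\ref{thm:size}). The consequences for the SA hierarchy and for the natural encoding improve in the same way.

Assertion (B) is no longer needed for (A). To cover the whole theorem, we prove it for the original core in Theorem~\ref{thm:core}, by merging two pairs of terms in a convex combination. Finally, Proposition~\ref{prop:sep} answers in the negative the question of \cite{KM} whether mixed product relaxations can simulate all EFs of a mixed integer polytope.

The instances, the objective functions and the infeasible solutions are taken from \cite{KM}. So is the idea of absorbing a small overload into another solution with the same open facilities, which is implicit in Cases $1^*$ and $2.b^*$ of \cite[Section~6]{KM}. What is new is the extremal choice that replaces the product space and the core, and the merging argument that replaces the computation of moments. No result of \cite{KM} is used in our proofs.

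\section{Preliminaries}\label{sec:prelim}

Let $F$ be a set of $N$ facilities, each of capacity $U$, and let there be $m$ clients of unit demand. The set of feasible solutions is
\[
X=\Big\{(y,x)\in\{0,1\}^F\times\mathbb{R}_{\ge0}^{F\times[m]} \;\Big|\; \sum_{i}x_{ij}=1\ \ \forall j,\quad \sum_j x_{ij}\le Uy_i\ \ \forall i\Big\},
\]
and the {\em \cfl\ polytope} is $P=\conv(X)$. An objective function $w(y,x)=\sum_i f_iy_i+\sum_{i,j}c_{ij}x_{ij}$ is {\em admissible} if its coefficients are nonnegative and $c_{ij}\le c_{ij'}+c_{i'j'}+c_{i'j}$ for all $i,i',j,j'$.

An {\em extended relaxation} of $P$ is a polyhedron $Q$, in the variables $(y,x)$ and any number of auxiliary ones, whose projection to $(y,x)$ contains $P$. Its {\em size} is the least $r$ for which
\[
Q=\{u\in\aff(Q)\mid s_1(u)\ge0,\ \dots,\ s_r(u)\ge0\}
\]
with affine functions $s_h$. Thus equations are not counted, which only strengthens the lower bounds. Objective functions ignore the auxiliary variables. Following \cite{BFPS}, $Q$ is a {\em $\rho$-approximate EF} if $\min_Q w\ge\rho^{-1}\min_P w$ for every admissible $w$.

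\begin{definition}[\cite{KM}]
A {\em section} of $Q$ is a map $g\colon X\to Q$ such that $g(y,x)$ projects to $(y,x)$. It is {\em mixed linear} if $x\mapsto g(y,x)$ is affine for every fixed $y$.
\end{definition}

We extend each such map $g(y,\cdot)$ affinely to the affine hull of $\{x\mid (y,x)\in X\}$. The extended values still lie in $\aff(Q)$ and still project to $(y,x)$, although they may lie outside $Q$.

\section{Lower bounds for approximate formulations of \cfl}\label{sec:size}

Let $k,n,m$ be positive integers. We consider instances in which $F$ is the disjoint union of a set $K$ of $k$ facilities and a set $R$ of $2n$ facilities, and
\[
m=kU+\eps,\qquad 0<\eps<U.
\]
So $K$ can serve all the demand except for $\eps$ units. The instance $I_n$ of \cite{KM} is the case $k=n$, $m=n^4+1$, $\eps=2^{-n^2}$. It has $N=3n$ and $U>n^3$.

For $T\subseteq R$, let $y^T$ be the indicator vector of $K\cup T$. For $\varnothing\ne A\subseteq R$, let $x^{A,t}$ be the assignment that spreads $t$ units of demand evenly over $A$ and the rest evenly over $K$:
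\[
x^{A,t}_{ij}=\frac{t}{m|A|}\ \ (i\in A),\qquad x^{A,t}_{ij}=\frac{m-t}{mk}\ \ (i\in K),\qquad x^{A,t}_{ij}=0\ \ \text{otherwise}.
\]
This is affine in $t$. At $t=0$ it is an assignment $x^0$ that does not depend on $A$ and overloads $K$ by $\eps$. For $S\subseteq R$ define
\[
w_S(y,x)=\sum_{i\in R\setminus S}y_i+\frac1\eps\sum_{i\in S}\sum_j x_{ij}.
\]

\begin{lemma}\label{lem:basic}
Let $S,T\subseteq R$ and $\varnothing\neq A\subseteq T$.
\begin{itemize}
\item[(i)] $(y^T,x^{A,t})\in X$ if $\eps\le t\le\min\{m,U|A|\}$, and in particular if $\eps\le t\le U$.
\item[(ii)] $w_S$ is admissible, and $w_S\ge1$ on $P$.
\item[(iii)] $w_S(y^S,x^0)=0$, and $w_S(y^T,x^{A,t})=|A|$ if $A=T\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The facilities of $A$ have load $t/|A|\le U$, and those of $K$ have load $(m-t)/k\in[0,U]$.
(ii) The connection costs do not depend on the client, so they satisfy the triangle inequality. A feasible solution either opens a facility of $R\setminus S$ or sends at least $m-kU=\eps$ units to $S$.
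(iii) Neither assignment sends demand to $S$, so only opening costs are paid.
\end{proof}

\begin{theorem}\label{thm:main}
Every $\rho$-approximate EF of $P$ with a mixed linear section has size at least
\[
\min\Big\{\binom{2n}{n},\ \frac{U}{\rho n\eps}\Big\}.
\]
\end{theorem}

\begin{proof}
Let the EF $Q$ have inequalities $s_1\ge0,\dots,s_r\ge0$, with $r<\binom{2n}{n}$, and mixed linear section $g$. Put $\delta=\eps/U$. For each $n$-subset $T$ of $R$ let $p_T=g(y^T,x^0)\in\aff(Q)$. This point is defined, because $x^0$ lies on the line through the feasible assignments $x^{T,\eps}$ and $x^{T,U}$.

For each $h$, choose an $n$-subset $T_h$ that minimizes $s_h(p_T)$. Since $r<\binom{2n}{n}$, some $n$-subset $S$ is never chosen. Every set $A_h=T_h\setminus S$ is then nonempty. By Lemma~\ref{lem:basic}(i) and the mixed linearity of $g$,
\begin{equation}\label{eq:repair}
q_h:=g(y^{T_h},x^{A_h,U})\in Q
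\qquad\text{and}\qquad
(1-\delta)\,p_{T_h}+\delta\, q_h=g(y^{T_h},x^{A_h,\eps})\in Q.
\end{equation}
Consider the convex combination
\[
z=\frac{(1-\delta)\,p_S+\delta\,(q_1+\dots+q_r)}{1-\delta+r\delta}\ \in\ \aff(Q).
\]
For every $h$, the choice of $T_h$ and \eqref{eq:repair} give
\[
(1-\delta)\,s_h(p_S)+\delta\sum_{h'=1}^r s_h(q_{h'})\ \ge\ (1-\delta)\,s_h(p_{T_h})+\delta\, s_h(q_h)\ \ge\ 0.
\]
The left side is a positive multiple of $s_h(z)$, so $z\in Q$. By Lemma~\ref{lem:basic}(iii), $w_S(p_S)=0$ and $w_S(q_h)\le n$. Each $q_h$ has weight at most $\delta$ in $z$, so $w_S(z)\le rn\delta$. By Lemma~\ref{lem:basic}(ii), $w_S(z)\ge1/\rho$. Hence $r\ge1/(\rho n\delta)$.
\end{proof}

Assertion (A) is a special case.

\begin{theorem}\label{thm:size}
For the instance $I_n$ and any $\rho\le2^{n^2-2n}$, every $\rho$-approximate EF with a mixed linear section has size at least $\binom{2n}{n}=2^{\Omega(N)}$. For $n\ge4$ this includes $\rho=N$.
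\end{theorem}

\begin{proof}
We have $U/(\rho n\eps)\ge 2^{n^2}/\rho\ge4^n\ge\binom{2n}{n}$.
\end{proof}

The two consequences drawn in \cite{KM} follow with the larger gap. Recall that level $\ell$ of the SA hierarchy \cite{SA} multiplies each constraint by products of at most $\ell$ of the factors $y_i,1-y_i$. It then replaces $y_i^2$ by $y_i$ and each remaining nonlinear monomial by a new variable.

\begin{corollary}\label{cor:SA}
Let $n$ be sufficiently large, and let $L$ be a linear relaxation for $I_n$ in the variables $(y,x)$.
\begin{itemize}
\item[(i)] If $L$ has size less than $\binom{2n}{n}$, its integrality gap exceeds $2^{n^2-2n}$.
\item[(ii)] If $L$ has size at most $2^n$, its level-$\ell$ SA relaxation has gap exceeding $2^{n^2-2n}$ for all $\ell\le n/10$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), the identity is a mixed linear section. For (ii), giving each new variable the value of its monomial is a mixed linear section. The number of products is at most $\sum_{a\le n/10}\binom{6n}{a}\le(60e)^{n/10}<2^{0.8n}$, so the lifted system has size below $2^{1.8n}<\binom{2n}{n}$. In both cases Theorem~\ref{thm:size} applies.
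\end{proof}

\section{The chromatic number of the core}\label{sec:core}

We turn to assertion (B), for the instance $I_n$ with $n\ge20$, and first recall the relevant notions from \cite{KM}. The {\em mixed product section} $\phi(y,x)$ lists all products of a nonempty set of $y$-variables, and all products of one $x$-variable with a possibly empty set of $y$-variables. It is affine in $x$ for fixed $y$. A {\em mixed product relaxation} is an extended relaxation with section $\phi$, and the tightest one is $\hat D=\conv\phi(X)$.

A vector $z$ is {\em $\rho$-gap inducing} if $w(z)<\rho^{-1}\min_Pw$ for some admissible $w$. For a set $\mathcal C$ of vectors outside $\hat D$, the {\em conflict hypergraph} $\mathcal H(\mathcal C)$ has vertex set $\mathcal C$. Its edges are the subsets whose convex hull meets $\hat D$. Its chromatic number $\chi$ is the least number of colors that leaves no edge monochromatic.

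\begin{definition}[\cite{KM}]
Let $\pi=20/(n(n+1))$ and $\beta=\pi/(4^n-2^n)$, and fix $\tau\in[1,U]$. The {\em core} $\mathcal C$ contains, for each $n$-subset $S$ of $R$, the convex combination
\[
z_S=(1-\pi)\,\phi(y^S,x^0)+\beta\sum_{T\subseteq R,\ T\not\subseteq S}\phi\big(y^T,\,x^{T\setminus S,\ \tau|T\setminus S|}\big).
\]
\end{definition}

This is the vector $z_{k,l}$ of \cite{KM} for the sets $K$ and $R\setminus S$. The two summands are Cases 1 and 2 of the random experiment there, with the random assignment replaced by its mean.\footnote{The load $\tau$ is $m/(10n)$ in the description of that experiment, and $m(n+1)(1-2^{-n})/(10n^2)$ in its analysis. Both values lie in $[1,U]$, so our proof covers either reading.}

\begin{theorem}\label{thm:core}
Every member of $\mathcal C$ is $\rho$-gap inducing for all $\rho<(n+1)/20$, and the midpoint of any two members lies in $\hat D$. Consequently $\chi(\mathcal H(\mathcal C))=\binom{2n}{n}=2^{\Omega(n)}$.
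\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), $w_S(z_S)\le\pi n=20/(n+1)<1$. With Lemma~\ref{lem:basic}(ii), this proves the first claim and shows that $z_S\notin\hat D$.

Now let $S\ne S'$. Since $1\le\tau|T\setminus S|\le U|T\setminus S|\le Un<m$, Lemma~\ref{lem:basic}(i) shows that every term of $z_S$ but the first comes from a point of $X$. The same holds for $z_{S'}$. Put $A=S\setminus S'\neq\varnothing$ and $t=\tau|A|$, and merge the first term of $z_S$ with the term $T=S$ of $z_{S'}$:
\[
(1-\pi)\,\phi(y^S,x^0)+\beta\,\phi(y^S,x^{A,t})=(1-\pi+\beta)\,\phi(y^S,x^{A,t'}),\qquad t'=\frac{\beta t}{1-\pi+\beta}.
\]
Here $t\ge t'\ge\beta\ge8^{-n}\ge\eps$, so $(y^S,x^{A,t'})\in X$ by Lemma~\ref{lem:basic}(i). Likewise merge the first term of $z_{S'}$ with the term $T=S'$ of $z_S$. This writes $\frac12(z_S+z_{S'})$ as a convex combination of points of $\phi(X)$. So the $\binom{2n}{n}$ vectors $z_S$ are distinct and every two of them form an edge.
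\end{proof}

Theorems~\ref{thm:size} and~\ref{thm:core} together contain Theorem~5.1 of \cite{KM}.

\section{The expressive power of mixed linear sections}

Theorem~\ref{thm:main} applies even with one client, and there the polytope can have a small EF.

\begin{proposition}\label{prop:sep}
Let $n\ge4$, $k=m=1$ and $\eps=2^{-n^2}$, so that $N=2n+1$ and $U=1-\eps$. Then $P$ has an exact EF of size at most $N^2+N$. Every $2^n$-approximate EF of $P$ with a mixed linear section, and in particular every exact mixed product relaxation, has size at least $\binom{2n}{n}=\Omega(2^N/\sqrt N)$.
\end{proposition}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:main}, as $U/(2^nn\eps)\ge2^{n^2-n-1}/n\ge4^n$.

For the upper bound, fix $y\in\{0,1\}^F$. A vertex of $\{x\mid 0\le x_i\le Uy_i,\ \sum_ix_i=1\}$ has at most one coordinate strictly between its bounds. Since $1/2<U<1$, it equals $Ue_a+\eps e_b$ for two distinct open facilities $a,b$, where $e_a,e_b$ are unit vectors. Hence $P$ is the convex hull of the $N(N-1)$ cubes
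\[
\{(y,\,Ue_a+\eps e_b)\mid y\in[0,1]^F,\ y_a=y_b=1\},\qquad a\ne b.
\]
Giving these cubes weights $\lambda_{ab}$, as in Balas's disjunctive formulation \cite{Balas}, we see that $P$ is the projection of the system
\[
\lambda\ge0,\quad \sum_{a\ne b}\lambda_{ab}=1,\quad x=\sum_{a\ne b}\lambda_{ab}(Ue_a+\eps e_b),\quad \sum_{b\ne i}(\lambda_{ib}+\lambda_{bi})\le y_i\le1\ \ \forall i.
\]
It has $N(N-1)+2N$ inequalities.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses mixed linearity only to define the points $p_T$ and to obtain \eqref{eq:repair}. Proposition~\ref{prop:sep} shows that the hypothesis cannot be dropped from that theorem. It also shows that a lower bound for mixed product relaxations does not by itself give one for arbitrary EFs. Our argument therefore does not decide whether \cfl\ has a polynomial-size EF with constant gap.

Within the class of EFs with a mixed linear section, the lower bound of Proposition~\ref{prop:sep} is optimal up to a polynomial factor, since there is an exact one of size $O(2^NmN)$ \cite[Observation~5.1]{KM}. As in \cite{KM}, the exponential bound uses an exponentially small ratio $\eps/U$, although the instances have polynomial bit length. It would be interesting to know the right size for integer capacities and demands bounded by a polynomial in $N$.

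\end{document}
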